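\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Lie}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\MK}{M_{\rm K}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{A well-posed quasi-equilibrium lapse condition for binary black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cook's quasi-equilibrium formalism for black-hole binaries supplies five
horizon boundary conditions. The fifth, that the ingoing expansion be constant
along the horizon generators, was meant to fix the lapse. It was found to be
degenerate and has been replaced by gauge choices. Here the degeneracy is
determined exactly for conformally flat, maximal data with spherical excision.
The lapse condition is not elliptic in the usual sense, but propagation of the
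constraints reduces it to a first-order condition. About a maximal
Schwarzschild slice, for all but a discrete set of slicing parameters, it fixes
every multipole of the horizon lapse except the monopole and dipole.
Prescribing these four numbers, and freeing four numbers in the boundary shift,
gives a well-posed problem. It follows that there are widely separated
binaries, of any mass ratio and with small arbitrary spins, whose horizons are
non-expanding and satisfy the lapse condition exactly, and whose ADM and Komar
masses agree.
\end{abstract}

\maketitle

\section{Introduction}

A simulation of a black-hole binary starts from data that should resemble one
instant of a slow inspiral. A standard way to produce such data is to solve the
conformal thin-sandwich equations \cite{York99,PY03} outside two excised
spheres, and to choose the orbital angular velocity so that the ADM and Komar
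masses agree \cite{GGB02}. There are five elliptic equations, so five boundary
conditions are needed on each sphere. Cook \cite{Cook02} proposed to derive all
of them from quasi-equilibrium. Four of his conditions, as refined in
Refs.~\cite{CP04,JGM04}, make the sphere a section of a non-expanding horizon
that stays at a fixed coordinate location. The fifth requires the expansion of
the ingoing null rays to be constant along the horizon generators. I will call
it the {\em lapse condition}.

The lapse condition did not survive numerical tests. Cook and Pfeiffer
\cite{CP04} found that their iterations failed to converge, and observed that a
one-parameter family of maximal slicings of Schwarzschild satisfies all five
conditions. They concluded that the condition is not viable. They conjectured
that the horizon lapse is part of the temporal gauge and is not fixed by
quasi-equilibrium. Pfeiffer \cite{Pfeiffer03} had tried replacing the monopole
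of the condition by a prescribed average, and judged the problem to be probably
ill posed even then. An alternative based on constant surface gravity was
proposed in Ref.~\cite{JGM04} and tested numerically in Ref.~\cite{JAL07}.
Current codes simply impose a gauge condition on the lapse (see, e.g.,
Ref.~\cite{Kuan26}). There are existence theorems for data with apparent-horizon
or non-expanding boundaries \cite{Maxwell05,Dain04,DJK05}, but they concern the
constraints alone and involve no lapse.

In this paper I show that the lapse condition can be repaired. I work in the
setting of the tests in Ref.~\cite{CP04}, with a flat conformal metric, maximal
slicing and spherical excision. There are three results.
\begin{enumerate}
\item The lapse condition says that the normal derivative of the divergence of
the shift vanishes. It violates the Lopatinski--Shapiro condition on every
solution, so its degeneracy is not confined to spherical symmetry. However, its
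residual is one derivative smoother than it appears to be.
\item At this lower order the condition is nondegenerate except in four modes.
For all but a discrete set of maximal slicings of Schwarzschild, the linearized
five-condition problem has a kernel and a cokernel of dimension exactly four
(Theorem~\ref{th:single}). So the conjecture of Ref.~\cite{CP04} is correct here
only for the monopole and dipole of the horizon lapse.
\item A modification in these four modes gives a well-posed problem. It has
binary solutions, of any mass ratio, that satisfy the lapse condition at every
point of both horizons and have equal ADM and Komar masses
(Theorem~\ref{th:binary}).
\end{enumerate}
The modification leaves all the geometric horizon conditions intact. Its cost is
that the coordinate radius of each horizon may drift. For corotating and
irrotational holes the fractional drift per orbit tends to zero at large
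separation, and for equal masses it can be removed exactly.

In \S~\ref{sec:eq}, I give the equations and the identities that the time
derivatives of a solution obey. In \S~\ref{sec:bc}, I reformulate the lapse
condition and pose the modified problem. Single black holes are treated in
\S~\ref{sec:single} and binaries in \S~\ref{sec:binary}. The limits of the
results are discussed in \S~\ref{sec:disc}.

\section{The initial-data equations}
\label{sec:eq}

\subsection{Conformal thin-sandwich equations}

We consider vacuum data $\gamma_{ij}=\psi^4\delta_{ij}$,
$K_{ij}=\psi^{-2}A_{ij}$, with lapse $\alpha>0$ and shift $\beta^i$. All
contractions, norms and integrals below are Euclidean. Put $\chi=\alpha\psi$ and
$\ta=\alpha\psi^{-6}$. If the conformal metric and $K=0$ are to be
instantaneously preserved, then
\begin{equation}\label{eq:A}
 A_{ij}=\frac{(\mathbb{L}\beta)_{ij}}{2\ta},\qquad
 (\mathbb{L}\beta)_{ij}=\partial_i\beta_j+\partial_j\beta_i
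   -\tfrac23\delta_{ij}\,\partial\cdot\beta ,
\end{equation}
and
\begin{equation}\label{eq:xcts}
 \Delta\psi=-\tfrac18\psi^{-7}|A|^2,\qquad \Delta\chi=V\chi,\qquad
 \partial_jA_{ij}=0,\qquad V\equiv\tfrac78\psi^{-8}|A|^2 .
\end{equation}
We use the inertial shift, so that $u\equiv(\psi-1,\chi-1,\beta)$ tends to zero
at infinity. The ADM and Komar masses are read from $\psi\simeq1+E/2r$ and
$\alpha\simeq1-\MK/r$. After the last equation is multiplied by $2\ta$, the
system has the form
\begin{equation}\label{eq:semi}
 {\sf L}u+{\cal N}(u)=0,\qquad
 {\sf L}=(\Delta,\Delta,\Delta_{\mathbb L}),\qquad
 \Delta_{\mathbb L}=\Delta+\tfrac13\partial\,\partial\cdot{} ,
\end{equation}
where ${\cal N}$ is quadratic in $\partial u$ with coefficients analytic in
$\psi,\chi>0$.

\subsection{Time derivatives and conformal charges}

Let $X$ be a conformal Killing vector of flat space. Since $\mathbb{L}X=0$,
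evolution with the shift $\beta-X$ also preserves the conformal metric and
$K=0$. The ADM evolution equations give the remaining time derivatives:
\begin{align}
 \dot\psi&=\tfrac16\psi^{-5}\,\partial\cdot[\psi^6(\beta-X)],
   \label{eq:psidot}\\
 \dot A&=T(\psi,\chi)+\Lie_{\beta-X}A,\qquad
 T_{ij}(\psi,\chi)\equiv
 [8\,\partial_{(i}\psi\,\partial_{j)}\chi
   -\partial_i\partial_j(\psi\chi)]^{\rm TF}.
   \label{eq:Adot}
\end{align}
Here TF denotes the trace-free part, and the Lie derivative treats
$A^i{}_j=\sqrt\gamma K^i{}_j$ as a tensor density. The tensor $T$ is
$\psi^2(\alpha\bar R_{ij}-\bar\nabla_i\bar\nabla_j\alpha)$, where bars refer to
$\gamma_{ij}$. Its trace vanishes by Eqs.~(\ref{eq:xcts}). We write
$\dot A^{(0)}$ for $\dot A$ when $X=0$. Evolution preserves the constraints, so
every solution obeys the time derivatives of the first and last of
Eqs.~(\ref{eq:xcts}):
\begin{equation}\label{eq:prop}
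 (\Delta-V)\dot\psi=-\tfrac14\psi^{-7}A\cdot\dot A,\qquad
 \partial_j\dot A_{ij}=0 .
\end{equation}

For a transverse-traceless (TT) tensor $B$ and a conformal Killing vector $\xi$,
the charge \cite{BOM96}
\begin{equation}
 Q_\xi[B]=\frac1{8\pi}\oint B_{ij}\xi_i\nu_j\,\dd S
\end{equation}
is unchanged by deforming the closed surface, whose outward unit normal is
$\nu$. The flux of a divergence-free vector density is invariant under the flow
of $X$, and hence
\begin{equation}\label{eq:comm}
 Q_\xi[\Lie_XB]=-Q_{[X,\xi]}[B].
\end{equation}

Let $y$ be the position relative to the center of a hole, and let $r=|y|$. For a
constant vector $e$, the hole's momentum is given by $P\cdot e=Q_e[A]$. The
choices $\xi=y$, $e$ and $r^2e-2(e\cdot y)y$ show that the monopole and dipole
of $B_{rr}$ on spheres about the hole are
\begin{equation}\label{eq:low}
 \frac{2Q_y[B]}{r^3}\qquad\text{and}\qquad
 3\Bigl(\frac{\mathbf q}{r^2}-\frac{\mathbf q'}{r^4}\Bigr)\cdot\nu ,
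\end{equation}
where $\mathbf q\cdot e=Q_e[B]$ and $\mathbf q'$ is the special conformal charge.

\section{Boundary conditions on the horizon}
\label{sec:bc}

\subsection{Quasi-equilibrium conditions}

Let $\cS$ be the excised sphere $r=r_a$. Let $n^\mu$ be the unit normal to the
slice and $s^i=\psi^{-2}\nu^i$ the unit normal to $\cS$. The expansions of $n+s$
and $n-s$ are
\begin{equation}\label{eq:exp}
 \theta,\ \acute\theta=\pm\psi^{-3}\Bigl(4\partial_r\psi+\frac{2\psi}r\Bigr)
   +\psi^{-6}A_{rr}.
\end{equation}
With $k=\alpha(n+s)$, the five conditions on $\cS$ are
\begin{align}
 4\partial_r\psi+2\psi/r+\psi^{-3}A_{rr}&=0,\label{eq:B1}\\
 \beta&=\alpha\psi^{-2}\nu+X,\label{eq:B2}\\
 \Lie_k\acute\theta&=0.\label{eq:B3}
\end{align}
We take $X$ to be the conformal Killing vector
\begin{equation}\label{eq:X}
 X=-v-\omega\times y+Z,\qquad
 Z=w_0\,y+\tfrac12(r_a^2+r^2)\bw-(\bw\cdot y)\,y .
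\end{equation}
Here $v$ is the velocity of the hole and $\omega$ is its angular velocity in the
inertial frame. For a hole centered at $c$ in an orbit with angular velocity
$\Omega e_3$, we have $v=\Omega e_3\times c$, and the corotating shift is
$\beta+\Omega e_3\times x$. Corotation means $\omega=\Omega e_3$. Following
Ref.~\cite{Cook02}, we call the case $\omega=0$ irrotational.

Cook's conditions have $Z=0$. The part of $Z$ proportional to $\bw$ is a
conformal Killing vector tangent to $\cS$, and so is already permitted by the
conditions of Ref.~\cite{CP04}. The parameter $w_0$ lets the coordinate radius
of the horizon change at the fractional rate $-w_0$. We write $w=(w_0,\bw)$.

\subsection{The lapse condition}

Suppose that Eqs.~(\ref{eq:xcts}), (\ref{eq:B1}) and (\ref{eq:B2}) hold, and
evolve with the shift $\beta-X$. On $\cS$ the time vector is then $k$. The
metric of $\cS$ changes only by the conformal factor, so $k$ is shear free. Its
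area element is constant because $\theta=0$, so $\dot\psi=0$ on $\cS$ (compare
Refs.~\cite{JGM04,Yo04}). Raychaudhuri's equation now gives $\Lie_k\theta=0$.
Differentiating Eq.~(\ref{eq:exp}), we find on $\cS$ that
\begin{equation}\label{eq:onS}
 \dot\psi=0,\qquad 4\partial_r\dot\psi+\psi^{-3}\dot A_{rr}=0,\qquad
 \Lie_k\acute\theta=-8\psi^{-3}\partial_r\dot\psi .
\end{equation}
Thus the horizon is instantaneously non-expanding for every $w$, and
\begin{equation}\label{eq:equiv}
 \Lie_k\acute\theta=0
 \quad\Longleftrightarrow\quad
 \partial_r\,\partial\cdot[\psi^6(\beta-X)]=0
 \quad\Longleftrightarrow\quad \dot A_{rr}=0 .
\end{equation}

To see how this condition acts at short wavelengths, linearize about any
solution, keep the highest derivatives, and freeze the coefficients at a point
of $\cS$. Write $p=\delta\psi$ and $q=\delta\chi$. Let $z$ be the distance from
the boundary and let
$\varphi=\exp(-\kappa z+i\boldsymbol\kappa\cdot x)$, with $\boldsymbol\kappa$
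tangential and $\kappa=|\boldsymbol\kappa|>0$. By Eq.~(\ref{eq:B2}),
$\delta\beta$ is normal at the boundary. The decaying solutions are then
$p=p_0\varphi$, $q=q_0\varphi$, and
\begin{equation}
 \delta\beta=b\bigl(\varphi\nu-\tfrac17z\,\partial\varphi\bigr),\qquad
 \partial\cdot\delta\beta=-\tfrac67\kappa b\varphi,\qquad
 \delta A_{rr}=-\frac{\kappa b}{7\ta}(4+\kappa z)\varphi .
\end{equation}
If $\delta\alpha=\mu\varphi$ at $z=0$, then $q_0=\psi\mu+\alpha p_0$, and
Eqs.~(\ref{eq:B1}) and (\ref{eq:B2}) become
\begin{equation}\label{eq:half}
 p_0=-\frac{\psi^3b}{7\alpha},\qquad
 b=\frac{\mu}{\psi^2}-\frac{2\alpha p_0}{\psi^3}.
\end{equation}
The only solution is $b=7\mu/5\psi^2$, $p_0=-\psi\mu/5\alpha$. The problem with
a prescribed boundary lapse therefore satisfies the Lopatinski--Shapiro
condition: its homogeneous half-space problem has no decaying solution other
than zero.

The principal parts of Eqs.~(\ref{eq:psidot}) and (\ref{eq:Adot}) are
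\begin{align}
 \delta\dot\psi&=\tfrac16\psi\,\partial\cdot\delta\beta
   +\alpha\psi^{-2}\partial_zp=0,\label{eq:halfpsi}\\
 \delta\dot A_{rr}&=-\partial_z^2(\psi q+\chi p)
   +\alpha\psi^{-2}\partial_z\delta A_{rr}
   =\tfrac15\mu\psi^2\kappa^3z\,\varphi .\label{eq:halfA}
\end{align}
So the lapse condition holds for every $\mu$ and $\boldsymbol\kappa$, and the
five conditions together {\em violate} the Lopatinski--Shapiro condition.
However, $\delta\dot A_{rr}$ does not vanish for $z>0$. It acts as a source in
Eq.~(\ref{eq:prop}) and produces a residual of lower order. The rest of the
paper exploits this residual.

\subsection{The modified boundary-value problem}
\label{sec:modified}

Let $\Pi$ be the projection onto spherical harmonics with $\ell\le1$. By the
{\em modified problem} we mean Eqs.~(\ref{eq:xcts}) and
(\ref{eq:B1})--(\ref{eq:B3}) for the unknowns $(u,w)$, together with
\begin{equation}\label{eq:B4}
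 \Pi\,\alpha|_\cS=h .
\end{equation}
The constant $h>0$ and the vectors $v$ and $\omega$ are prescribed.

Let $H^j_\tau$ be the space of fields on $r\ge r_a$ with finite norm
$\sup_{R\ge r_a}R^\tau\|u(R\,\cdot)\|_{H^j(1<r<2)}$. We seek $u\in H^6_\tau$
with $0<\tau<1$. Any higher Sobolev order would serve equally well. We use the
following standard facts (see Refs.~\cite{ADN64,Maxwell05} for the elliptic
theory).
\begin{enumerate}
\item The operator ${\sf L}:H^6_\tau\to H^4_{\tau+2}$ is an isomorphism on
$\mathbb{R}^3$. The same is true outside a ball with Dirichlet data and, for
$\Delta$, with Neumann data.
\item If ${\sf L}u\in H^4_{\sigma+2}$ with $1<\sigma<2$, then $u$ is a
combination of the $1/r$ fundamental solutions plus an element of $H^6_\sigma$.
\item Suppose an operator differs from ${\sf L}$ by lower-order terms of faster
decay, and its boundary conditions satisfy the Lopatinski--Shapiro condition.
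Then $\|u\|_{H^6_\tau}$ is bounded by the interior and boundary data plus the
$L^2$ norm of $u$ on a bounded set. The index is constant along continuous
families of such problems.
\end{enumerate}

For $u\in H^6$, the quantity $\partial_r\dot\psi|_\cS$ appears to lie only in
$H^{7/2}(\cS)$. To recover a derivative, define $\Psi$ on $r_a<r<2r_a$ by
\begin{equation}
 \Delta\Psi=V\dot\psi-\tfrac14\psi^{-7}A\cdot\dot A,\qquad
 \Psi|_{r=r_a}=0,\qquad \Psi|_{r=2r_a}=\dot\psi .
\end{equation}
This makes sense whether or not $u$ is a solution. The source is in $H^4$, so
$\Psi$ is in $H^6$ near $\cS$. Hence
\begin{equation}
 {\cal R}(u,X)\equiv\partial_r\Psi|_\cS\in H^{9/2}(\cS)
\end{equation}
is an analytic function of $(u,X)$. If Eqs.~(\ref{eq:xcts}), (\ref{eq:B1}) and
(\ref{eq:B2}) hold, then $\Psi=\dot\psi$ by Eqs.~(\ref{eq:prop}) and
(\ref{eq:onS}). We may therefore write the lapse condition as ${\cal R}=0$. The
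modified problem is now an analytic map between Banach spaces. Its components
(\ref{eq:semi}), (\ref{eq:B1}), (\ref{eq:B2}), ${\cal R}$ and (\ref{eq:B4}) lie
in $H^4_{\tau+2}$, $H^{9/2}$, $H^{11/2}$, $H^{9/2}$ and $\mathbb{R}^4$,
respectively.

\section{Solutions for a single black hole}
\label{sec:single}

Set $r_a=1$. In terms of the areal radius $R$, the stationary maximal slices of
Schwarzschild \cite{Estabrook73,CP04} are
\begin{equation}
 \alpha^2=1-\frac{2M}R+\frac{C^2}{R^4},\quad
 \frac{\dd R}{\dd r}=\frac{\alpha R}r,\quad \psi^2=\frac Rr,\quad
 \beta=\frac{Cy}{R^3},\quad
 A_{ij}=\frac{C}{r^3}(\delta_{ij}-3\nu_i\nu_j).
\end{equation}
We label them by the horizon lapse $h$, so that $C=4M^2h$. The conditions
$R(1)=2M$ and $\psi\to1$ fix $M=M(h)$. These slices have $\dot\psi=\dot A=0$ and
solve the modified problem with $X=0$.

The fields are analytic in $(h,1/r)\in[0,\infty)\times[0,1]$. At finite $r$ this
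follows from the regular initial-value problem $R''=R-M-C^2/R^3$, $R=2M$,
$R'=2Mh$, in the variable $\ln r$. Near infinity it follows by integrating
$\dd r/r=\dd R/(\alpha R)$. At $h=0$ we have $M=2$, $\psi_0=1+1/r$ and
$\chi_0=1-1/r$.

Let ${\cal D}$ be the linearization of Eqs.~(\ref{eq:semi}), (\ref{eq:B1}) and
(\ref{eq:B2}) at fixed $X$, supplemented by the boundary value
$\delta\alpha|_\cS$.

\begin{theorem}\label{th:single}
There is a set ${\cal E}\subset(0,\infty)$, with no accumulation point in
$(0,\infty)$, such that the following hold for $h\notin{\cal E}$ and
$0<\tau<1$.

(a) The operator ${\cal D}$ is invertible. The boundary value
$\delta\alpha=Y_{\ell m}$ produces the residual
$\delta{\cal R}=\lambda_\ell Y_{\ell m}$, where
\begin{equation}\label{eq:spec}
 \lambda_0=\lambda_1=0,\qquad \lambda_\ell\ne0\quad(\ell\ge2),\qquad
 \lim_{\ell\to\infty}\frac{\lambda_\ell}{\ell}=-\frac{3h}{80\sqrt{2M}} .
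\end{equation}
In particular, Cook's five conditions have a four-dimensional kernel and
cokernel.

(b) The linearization of the modified problem with respect to $(u,w)$ is an
isomorphism.
\end{theorem}

The proof occupies the next three subsections.

\subsection{High multipoles}

Multiply the term $\psi^{-3}A_{rr}$ in Eq.~(\ref{eq:B1}) and the term
$\alpha\psi^{-2}\nu$ in Eq.~(\ref{eq:B2}) by $t\in[0,1]$. The homogeneous form
of Eqs.~(\ref{eq:half}) then gives $(1-2t^2/7)b=0$, so the Lopatinski--Shapiro
condition holds for every $t$. At $t=0$ the principal part is a triangular
combination of Dirichlet and Neumann problems. Thus ${\cal D}$ is Fredholm of
index zero. The deformation commutes with $O(3)$, so the same is true in each
sector of given $\ell$ and parity. Solutions of the linearized interior
equations are $O(1/r)$, and so nothing depends on $\tau$.

Let $B$ be a TT tensor that is $O(r^{-2})$. Contracting the linearization of
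Eq.~(\ref{eq:A}) with $B$ and integrating by parts gives
\begin{equation}\label{eq:green}
 \int(\ta\,\delta A+A\,\delta\ta)\cdot B=-\oint_\cS\delta\beta_iB_{ij}\nu_j .
\end{equation}
An odd-parity element of the kernel has $p=q=0$ and $\delta\beta|_\cS=0$. Taking
$B=\delta A$ shows that $\delta A=0$. Then $\delta\beta$ is a decaying conformal
Killing vector and vanishes. So we need consider only even parity.

Let $Y$ be a real normalized harmonic of degree $\ell$. Suppose that ${\cal D}$
is invertible in this sector, and write $\delta\dot A_{rr}=G(r)Y$ for the
solution with $\delta\alpha|_\cS=Y$. Let $g_\ell(r)Y$ be the decaying solution
of $(\Delta-V)(g_\ell Y)=0$ with $g_\ell(1)=1$. By the maximum principle,
\begin{equation}\label{eq:g}
 r^{-\ell'-1}\le g_\ell\le r^{-\ell-1},\qquad
 \ell'(\ell'+1)=\ell(\ell+1)+\sup r^2V .
\end{equation}
We define
\begin{equation}\label{eq:lambda}
 \lambda_\ell=-\frac{3C}4\int_1^\infty g_\ell\,\psi^{-7}G\,\frac{\dd r}r .
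\end{equation}

When ${\cal D}$ is invertible, linearized solutions are tangent to curves of
true solutions of Eqs.~(\ref{eq:xcts}), (\ref{eq:B1}) and (\ref{eq:B2}). We can
then linearize Eqs.~(\ref{eq:prop}) and (\ref{eq:onS}) to get
\begin{equation}\label{eq:linprop}
 (\Delta-V)\delta\dot\psi=\tfrac34C\psi^{-7}r^{-3}\,\delta\dot A_{rr},\qquad
 \delta\dot\psi|_\cS=0 .
\end{equation}
Green's identity with $g_\ell Y$ now shows that $\delta{\cal R}=\lambda_\ell Y$.

Let $h$ range over a compact subset of $(0,\infty)$. In sector $\ell$, the $L^2$
term in the elliptic estimate is at most a constant times
$\ell^{-1}\|\delta u\|_{H^6_\tau}$. For large $\ell$ it can be absorbed, so the
sector is invertible and
$\|\delta u\|_{H^6_\tau}\lesssim\|Y\|_{H^{11/2}}\lesssim\ell^{11/2}$. In the
variable $z=\ell(r-1)$, this says that the radial profiles of $p$, $q$ and
$\delta\beta$ are bounded in $H^6(0,\ell)$.

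Along any sequence with $\ell\to\infty$ and $h$ convergent, a subsequence of
these profiles converges locally in $C^2$. The limit is a square-integrable
solution of the half-space problem with $\kappa=\mu=1$, and that solution is
unique. By Eq.~(\ref{eq:halfA}), $\ell^{-2}G\to\frac15\psi(1)^2ze^{-z}$ locally,
and $\ell^{-2}G$ stays bounded in $L^2(0,\ell)$. By Eq.~(\ref{eq:g}),
$g_\ell\to e^{-z}$ and $g_\ell\le2^{-z}$ for $z\le\ell$. The part $r>2$ of the
integral (\ref{eq:lambda}) is exponentially small. Hence
\begin{equation}
 \frac{\lambda_\ell}\ell\to-\frac{3C}{20\,\psi(1)^5}
 \int_0^\infty ze^{-2z}\,\dd z=-\frac{3h}{80\sqrt{2M}},
\end{equation}
uniformly on the compact set of values of $h$.

\subsection{Small horizon lapse}

We now fix $\ell\ge0$ and let $h\to0$. Implied constants may depend on $\ell$
but not on $h$. The limit is singular, because $\ta_0=\chi_0\psi_0^{-7}$ vanishes
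on $\cS$. Since $\alpha(1)=h$, analyticity of the background gives
\begin{equation}\label{eq:bg}
 \ta\gtrsim h+\ta_0,\qquad |\ta-\ta_0|\lesssim h,\qquad
 |A|\lesssim hr^{-3},\qquad |\beta|+r|\partial\beta|\lesssim hr^{-2}.
\end{equation}

The singular limit is handled with one explicit TT tensor. Let
$\phi=r^{-\ell-1}Y$ and put
\begin{equation}
 B=T(\psi_0,\phi),\qquad
 \xi=\psi_0^{-6}(\phi\,\partial\chi_0-\chi_0\,\partial\phi).
\end{equation}
For harmonic arguments, the divergence of $T(\psi_0,\phi)$ is
$(4-\frac83-\frac43)\,\partial(\partial\psi_0\cdot\partial\phi)=0$, so $B$ is
TT. Differentiating $\xi$ gives
$\mathbb{L}\xi=2\psi_0^{-7}[\chi_0T(\psi_0,\phi)-\phi T(\psi_0,\chi_0)]$, and
$T(\psi_0,\chi_0)=0$. Thus
\begin{equation}\label{eq:xi}
 \mathbb{L}\xi=2\ta_0B,\qquad \xi|_\cS=\tfrac1{64}Y\nu .
\end{equation}
The form $T$ is symmetric and bilinear, with
\begin{equation}\label{eq:Trr}
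 T_{rr}(1,\phi)=-(\ell+1)(\ell+2)r^{-\ell-3}Y,\qquad
 T_{rr}(1/r,\phi)=-\ell(\ell-1)r^{-\ell-4}Y .
\end{equation}
In particular, $B_{rr}|_\cS=-2(\ell^2+\ell+1)Y$.

Consider a linearized solution with $\delta\alpha=\mu Y$,
$\delta\beta=bY\nu$ and $\delta A_{rr}=\rho Y$ on $\cS$. With $\|\cdot\|$ the
$L^2$ norm on $r\ge1$, define
\begin{equation}
 {\cal A}=\|\ta^{1/2}\delta A\|,\qquad
 {\cal P}=\sum_{f=p,q}\bigl(\sup|f|+\|\partial f\|+\|\partial^2f\|\bigr).
\end{equation}
By Eq.~(\ref{eq:bg}), $h\|\delta A\|\lesssim h^{1/2}{\cal A}$. Integrating
Eq.~(\ref{eq:xi}) against the TT tensor $\delta A$ gives
\begin{equation}\label{eq:rho}
 \rho=-64\int\ta_0\,B\cdot\delta A,\qquad\text{so}\qquad
 |\rho|\lesssim{\cal A}.
\end{equation}
The two scalar equations and the boundary conditions give
\begin{equation}\label{eq:scal}
\begin{gathered}
 \|r\Delta p\|+\|r\Delta q\|\lesssim h^{1/2}{\cal A}+h{\cal P},\\
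 4\partial_rp+2p=-\tfrac18\rho Y+\dots,\qquad q=2\mu Y+\dots,\qquad
 b=\tfrac14\mu+\dots\quad\text{on }\cS,
\end{gathered}
\end{equation}
where the omitted terms are $O(h)(|\mu|+|\rho|+{\cal P})$.

The Robin operator multiplies $\phi$ by $-(4\ell+2)\ne0$ on $\cS$. The two
Poisson problems in (\ref{eq:scal}) are therefore invertible, and
${\cal P}\lesssim|\mu|+{\cal A}+h{\cal P}$. Equation~(\ref{eq:green}), with
$\delta A$ as the test tensor, gives
${\cal A}^2\lesssim h^{1/2}{\cal P}{\cal A}+|b\rho|$, and so
${\cal A}\lesssim|\mu|+h^{1/2}{\cal P}$. For small $h$ we conclude that
\begin{equation}
 {\cal A}+{\cal P}\lesssim|\mu| .
\end{equation}
If $\mu=0$, then $p$, $q$ and $\delta A$ vanish, and hence so does
$\delta\beta$. Thus the sector is invertible for all small $h$.

Now set $\mu=1$. Use Eq.~(\ref{eq:green}) with the tensor $B$ and compare it
with Eq.~(\ref{eq:rho}). The result is
\begin{equation}
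 \rho=-128(\ell^2+\ell+1)b+O(h^{1/2})=-32(\ell^2+\ell+1)+O(h^{1/2}).
\end{equation}
By (\ref{eq:scal}), in the norm ${\cal P}$,
\begin{equation}
 q\to2\phi,\qquad p\to-\frac{2(\ell^2+\ell+1)}{2\ell+1}\,\phi .
\end{equation}
The contribution of $T$ to $\delta\dot A$ therefore converges in $L^2$. From
Eq.~(\ref{eq:Trr}), the limit of its $rr$ component is
\begin{equation}\label{eq:limitT}
 \frac{2(\ell-1)\ell(\ell+1)(\ell+2)}{2\ell+1}\,
 r^{-\ell-3}\Bigl(1-\frac1r\Bigr)Y .
\end{equation}

The other two terms of $\delta\dot A$ do not contribute to the limit of the
integral in Eq.~(\ref{eq:lambda}). For $\Lie_\beta\delta A$, we integrate the
radial derivative by parts and obtain $O(h|\rho|+h\|\delta A\|)=O(h^{1/2})$. For
$\Lie_{\delta\beta}A$, note that
$\mathbb{L}\delta\beta=2(\ta\,\delta A+A\,\delta\ta)$ is bounded in $L^2$. A
decaying vector field $W$ that vanishes on $\cS$ satisfies
$\|\mathbb{L}W\|^2\ge2\|\partial W\|^2$. After subtracting a fixed extension of
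$bY\nu$, this and Hardy's inequality bound $\|\partial\delta\beta\|$ and
$\|\delta\beta/r\|$. So this term is $O(h)$. Since $C/h\to16$ and
$g_\ell\to r^{-\ell-1}$, we arrive at
\begin{equation}\label{eq:smallh}
 \lim_{h\to0}\frac{\lambda_\ell}h=
 -\frac{24(\ell-1)\ell(\ell+1)(\ell+2)}{2\ell+1}
 \int_1^\infty\frac{(r-1)\,\dd r}{r^{2\ell-1}(r+1)^7}.
\end{equation}
This is strictly negative for every $\ell\ge2$.

An analytic family of Fredholm operators of index zero that is invertible at one
point has a meromorphic inverse \cite{GS71}. So each sector of ${\cal D}$ is
invertible except at isolated values of $h$. Each $\lambda_\ell$ with $\ell\ge2$
is meromorphic in $h$ and, by Eq.~(\ref{eq:smallh}), has isolated zeros. Let
${\cal E}$ consist of all these isolated values. By the previous subsection,
only finitely many $\ell$ contribute to ${\cal E}$ in any compact interval.
Hence ${\cal E}$ has no accumulation point in $(0,\infty)$.

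\subsection{The monopole and dipole}
\label{sec:lowmodes}

Let $h\notin{\cal E}$. Consider an even-parity linearized solution with
$\ell\le1$, $\delta X=-v+Z$ and $\delta{\cal R}=0$. We will show that $Z=0$. On
$\cS$, the quantities $\delta\dot\psi$, $\partial_r\delta\dot\psi$ and
$\delta\dot A_{rr}$ all vanish. At infinity, Eq.~(\ref{eq:psidot}) shows that
the monopole of $\delta\dot\psi$ tends to $-w_0/2$, while its dipole is
$\frac12\bw\cdot y+O(1)$.

By Eq.~(\ref{eq:low}), the monopole of $\delta\dot A_{rr}$ vanishes at every
radius. The monopole of Eq.~(\ref{eq:linprop}) is then a homogeneous ordinary
differential equation with zero Cauchy data. Its solution vanishes, and so
$w_0=0$.

For the dipole, write $\delta\dot A=\delta\dot A^{(0)}-\Lie_{\delta X}A$. The
first term is $o(r^{-2})$ and has no translation charge. The commutator
$[\delta X,e]$ is $(\bw\cdot e)y$ plus a Euclidean motion. The only nonzero
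charge of the background is $Q_y[A]=-C$. Equation~(\ref{eq:comm}) thus gives
$Q_e[\delta\dot A]=-C\,\bw\cdot e$. By Eq.~(\ref{eq:low}) and the boundary
condition,
\begin{equation}
 \delta\dot A_{rr}=-3C(r^{-2}-r^{-4})\,\bw\cdot\nu .
\end{equation}
Suppose that $\bw\ne0$, and let $f(r)$ be the coefficient of $\bw\cdot\nu$ in
$\delta\dot\psi$. Equation~(\ref{eq:linprop}) gives
$(r^2f')'-(2+r^2V)f\le0$ with $f(1)=f'(1)=0$. Since $V\ge0$, this forces
$f\le0$, which contradicts $f\simeq r/2$. So $\bw=0$. It follows that
$\delta\dot A_{rr}$ and $\delta\dot\psi$ vanish identically. An even-parity TT
tensor with $\ell\le1$ is determined by its $rr$ component, so
$\delta\dot A=0$ as well.

We can now finish the proof of Theorem~\ref{th:single}. Using ${\cal D}^{-1}$,
part (b) reduces to the invertibility of the map
\begin{equation}
 (\delta\alpha|_\cS,w)\mapsto(\delta{\cal R},\Pi\,\delta\alpha|_\cS),\qquad
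 H^{11/2}\times\mathbb{R}^4\to H^{9/2}\times\mathbb{R}^4 .
\end{equation}
For $\ell\ge2$ this map is multiplication by $\lambda_\ell$, and
$|\lambda_\ell|/\ell$ is bounded above and away from zero. For $\ell\le1$ it is
an $8\times8$ matrix. An element of its kernel has $w=0$ by the argument above,
so the matrix is injective. This proves (b). By (b), any $\delta\alpha|_\cS$
with $\ell\le1$ extends to a solution with $\delta{\cal R}=0$. That solution has
$w=0$, so $\lambda_0=\lambda_1=0$. This completes the proof.

\subsection{Moving and spinning holes}

By the implicit function theorem, the modified problem has a locally unique
solution that is analytic in $(h,v,\omega)$, for $h\notin{\cal E}$ and small $v$
and $\omega$. We need three estimates for it:
\begin{equation}\label{eq:singleest}
 P=Mv+O(|v|^3+|v||\omega|),\qquad
 \bw=O(|v|^3+|v||\omega|),\qquad
 w_0=O(|v|^4+|\omega|^2).
\end{equation}

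The reflection $y\to-y$ reverses $v$ and preserves $\omega$. So $P$, $\bw$ and
the special conformal charge of $A$ are odd in $v$, while $w_0$ is even. The
part of $\bw$ linear in $v$ vanishes at $\omega=0$ by \S~\ref{sec:lowmodes}. At
the same order,
\begin{equation}
 \delta\beta=-\frac{7P+(P\cdot\nu)\nu}{2r}+o(r^{-1}).
\end{equation}
The $r^{-2}$ term of the equation $\delta\dot\psi=0$ is then
$\partial\cdot\delta\beta+6v\cdot\partial\psi=3(P-Mv)\cdot\nu/r^2=0$. This gives
the first two estimates.

Rotation invariance excludes a term of $w_0$ that is linear in $\omega$. It
remains to exclude a term in $|v|^2$. Set $\omega=0$. Since $\dot\psi$ and
$\dot A$ vanish through first order in $v$, their second-order parts satisfy
Eq.~(\ref{eq:linprop}) with zero Cauchy data. The second-order part of $\dot A$
is TT, and its $rr$ component vanishes on $\cS$. The monopole argument of
\S~\ref{sec:lowmodes} applies to them unchanged and gives $w_0=0$ at this order.

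\section{Quasi-circular orbits for black-hole binaries}
\label{sec:binary}

Fix masses $m_1,m_2>0$ and values $h_1,h_2\notin{\cal E}$. Put $m=m_1+m_2$ and
$r_a=m_a/M(h_a)$. Place the centers $c_a$ on the $e_1$ axis, a distance $d$
apart, with $m_1c_1+m_2c_2=0$. We write $y_a=x-c_a$, and $\bar a$ labels the
hole other than $a$. Each sphere carries its own $v_a$, $\omega_a$ and $w$.

\begin{theorem}\label{th:binary}
There is an $\epsilon>0$ such that the following hold for all sufficiently large
$d$.

(a) For $|v_a|,|\omega_a|\le\epsilon$, the modified problem has a solution that
is unique near the superposition of the two Schwarzschild slices. On both
spheres the outgoing expansion and shear vanish, $\acute\theta<0$, and
$\Lie_k\acute\theta=0$.

(b) Prescribe any $|\omega_a|\le\epsilon$, or require corotation. There are
$\Omega$ and $v_0$ such that the solution with $v_a=\Omega e_3\times c_a+v_0$
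has zero ADM momentum and $E=\MK$. They satisfy
\begin{equation}
 \Omega^2d^3=m\,[1+O(\epsilon')],\qquad v_0=O(\epsilon'd^{-1/2}),\qquad
 \epsilon'\equiv|\omega_1|+|\omega_2|+o(1),
\end{equation}
where $o(1)$ refers to $d\to\infty$.

(c) For corotating or irrotational holes, $w_0=O(d^{-2+\eta})$ for every
$\eta>0$, and $\bw=O(d^{-3/2})$.

(d) Let the holes be corotating or irrotational, with $m_1=m_2$ and $h_1=h_2$.
Then there is a solution with $E=\MK$ and $\Omega^2d^3/m\to1$ for which the
shift $\beta+\Omega e_3\times x+\Gamma x$, with some $\Gamma=O(d^{-2+\eta})$,
has normal component exactly $\alpha$ on both spheres.
\end{theorem}

In case (d), the four conditions of Ref.~\cite{CP04} and the lapse condition of
Ref.~\cite{Cook02} all hold exactly. The term $\Gamma x$ is the one introduced in
Ref.~\cite{Pfeiffer07} to give a binary a radial velocity. Here that velocity is
small compared with the orbital velocity.

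\subsection{Solving the equations}

Take a smooth partition of unity $\zeta_1+\zeta_2=1$ that depends only on
$|y_1|/|y_2|$, with $\zeta_a=1$ where $|y_a|\le\frac12|y_{\bar a}|$. We look for
$u=u_1+u_2$, where $u_a\in H^6_\tau$ is defined outside the $a$th sphere and
\begin{equation}\label{eq:pair}
 {\sf L}u_a+\zeta_a{\cal N}(u_1+u_2)=0 .
\end{equation}
The boundary conditions are imposed on $u_1+u_2$. After translating each hole to
the origin, this is an equation on a Banach space that does not depend on $d$.

On the support of $\zeta_a$ we have $|y_{\bar a}|\ge\max(d/3,|y_a|/2)$. There
$u_{\bar a}=O(d^{-\tau})$ and
$\partial u_{\bar a}=O(d^{-\tau}|y_a|^{-1})$. Where $\zeta_a\ne1$ we have
$|y_a|\ge d/3$, and ${\cal N}(u_a)=O(d^{-\tau}|y_a|^{-2-\tau})$. So
Eq.~(\ref{eq:pair}) differs from the single-hole equation by $O(d^{-\tau})$ in
$H^4_{\tau+2}$. The boundary maps, including ${\cal R}$, depend only on the
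fields in $r_a\le|y_a|\le2r_a$, and they also differ by $O(d^{-\tau})$. The same
bounds hold for the Fr\'echet derivatives, uniformly near the Schwarzschild
pair.

Take $\tau=3/4$. By Theorem~\ref{th:single}(b) and the contraction mapping
principle, there is a locally unique solution $(u_1,u_2)$. It is continuous in
the parameters. It and the values of $w$ lie within $O(d^{-3/4})$ of the two
single-hole solutions. The sign of $\acute\theta$ is inherited from the
background.

Suppose that $u+D$ is another solution, with $D$ small in the corresponding norm
with weight $\min_a|y_a|$. Extend $D$ into the two balls and put
$D_a={\sf L}^{-1}(\zeta_a{\sf L}D)$ on $\mathbb{R}^3$. Then $D_1+D_2=D$, and
$(u_1+D_1,u_2+D_2)$ is a nearby solution of Eq.~(\ref{eq:pair}). Hence $D=0$.
This proves (a).

The source in Eq.~(\ref{eq:pair}) is bounded in $H^4_{7/2}$. So each $u_a$ is a
$1/r$ term plus a remainder that is bounded in $H^6_{3/2}$, uniformly in $d$.
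The $1/r$ coefficients are given by fluxes through the sphere and integrals of
the source. By dominated convergence, they approach their single-hole values as
$d\to\infty$.

\subsection{Fixing the orbit}

The equality $E=\MK$ is a form of the virial theorem \cite{GB94,GGB02}. The
lapse condition turns it into a simple exact identity. At infinity,
$\psi\chi=1+(E-\MK)/r+O(r^{-3/2})$, so Eq.~(\ref{eq:Adot}) gives
$Q_x[\dot A^{(0)}]=\MK-E$. Move the surface of integration onto the two
horizons, and on each write $x=c_a+y_a$ and
$\dot A^{(0)}=\dot A+\Lie_{X}A$. By Eq.~(\ref{eq:equiv}), $Q_{y_a}[\dot A]=0$.
Equation~(\ref{eq:comm}) then yields
\begin{equation}\label{eq:virial}
 \MK-E=\sum_a\bigl(c_a\cdot F_a-Q_{[X,y_a]}[A]\bigr),\qquad
 F_a\cdot e\equiv Q_e[\dot A^{(0)}],
\end{equation}
where the charges in the $a$th term are taken around hole $a$.

Let $|v_a|=O(d^{-1/2})$. The rotation and dilation in $X$ commute with $y_a$.
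The translation contributes $v_a\cdot P_a$ to Eq.~(\ref{eq:virial}). The
remaining part contributes $\bw$ times translation and special conformal charges
of $A$, which are $O(d^{-1/2})$. By (\ref{eq:singleest}) and the $O(d^{-3/4})$
error bound,
\begin{equation}\label{eq:kin}
 P_a=m_av_a+O(\epsilon'd^{-1/2}),\qquad
 -Q_{[X,y_a]}[A]=m_a|v_a|^2+O(\epsilon'/d).
\end{equation}

We compute $F_a$ on the sphere $|y_a|=d/4$, in the manner of Einstein, Infeld
and Hoffmann \cite{EIH38}. For any function $f$, the tensor
$\partial_i\partial_jf-\delta_{ij}\Delta f$ has zero flux through a closed
surface. Also
$\Delta(\psi\chi)=2\,\partial\psi\cdot\partial\chi+\frac34\ta|A|^2$. Therefore
\begin{equation}
 8\pi F_{a\,i}=\oint\Bigl[8\,\partial_{(i}\psi\,\partial_{j)}\chi
 -\delta_{ij}\bigl(4\,\partial\psi\cdot\partial\chi+\tfrac12\ta|A|^2\bigr)
 +(\Lie_\beta A)_{ij}\Bigr]\nu_j\,\dd S .
\end{equation}
Put $U=\sum_am_a/|y_a|$. On this sphere, $\partial\psi=\frac12\partial U$ and
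$\partial\chi=-\frac12\partial U$ up to $O(\epsilon'd^{-2})$. The $j$th
derivatives of $\beta$ are $O(\epsilon'd^{-1-j})$ for $j\le2$. The integrand is
thus
$-2\partial_iU\partial_jU+\delta_{ij}|\partial U|^2+O(\epsilon'd^{-4})$, and the
divergence theorem gives
\begin{equation}\label{eq:force}
 F_a=-\frac{m_1m_2}{d^3}(c_a-c_{\bar a})+O(\epsilon'd^{-2}).
\end{equation}

Write $\Omega=\hat\Omega\sqrt{m/d^3}$ and $v_0=\hat v\sqrt{m/d}$.
Equations~(\ref{eq:virial}), (\ref{eq:kin}) and (\ref{eq:force}) give
\begin{equation}\label{eq:reduced}
\begin{aligned}
 d\,(\MK-E)&=m_1m_2(\hat\Omega^2-1)+m^2|\hat v|^2+O(\epsilon'),\\
 \sqrt{d/m}\;(P_1+P_2)&=m\hat v+O(\epsilon').
\end{aligned}
\end{equation}
Without the error terms, the right-hand side has a nondegenerate zero at
$(\hat\Omega,\hat v)=(1,0)$. The errors are continuous and uniformly small on a
ball about this point. Invariance of the Brouwer degree gives an exact zero
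within $O(\epsilon')$ of it. The argument also covers
$\omega_a=\Omega e_3$, and (b) is proved. When the spins are along $e_3$,
reflection symmetry lets us take $v_0$ in the orbital plane, where it merely
displaces the rotation axis.

\subsection{The drift of the horizons}

Assume now that $|v_a|=O(d^{-1/2})$ and $|\omega_a|=O(d^{-3/2})$, and let
$0<\eta<1/2$. Let $\bar u$ be the constant $u_{\bar a}(c_a)$, which is $O(1/d)$,
and put $r=|y_a|$.

For $r\le d/4$ we have $u_{\bar a}-\bar u=O(r/d^2)$,
$\partial u_{\bar a}=O(d^{-2})$ and $\partial u_a=O(r^{-2})$. Hence
$\zeta_a{\cal N}(u_1+u_2)-{\cal N}(u_a+\bar u)=O(d^{-2}r^{-2})$ in this region.
For $r\ge d/4$, both terms are $O(r^{-4})$. So $u_a+\bar u$ solves the
single-hole equations up to $O(d^{-2+\eta})$ in $H^4_{2+\eta}$, and the boundary
conditions up to $O(d^{-2})$.

Denote its limits at infinity by $\psi_\infty$, $\chi_\infty$ and
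$\beta_\infty$. The transformation
\begin{equation}
 (\psi,\ \chi,\ \beta,\ X)\mapsto
 \Bigl(\frac\psi{\psi_\infty},\ \frac\chi{\chi_\infty},\
 \frac{\psi_\infty^3}{\chi_\infty}(\beta-\beta_\infty),\
 \frac{\psi_\infty^3}{\chi_\infty}(X-\beta_\infty)\Bigr)
\end{equation}
preserves Eqs.~(\ref{eq:xcts}) and (\ref{eq:B1})--(\ref{eq:B3}) and restores the
standard limits. It changes $h$ and $v$ by $O(1/d)$, and it multiplies $\omega$
and $w$ by $1+O(1/d)$. Apply Theorem~\ref{th:single}(b) with $\tau=\eta$. It
shows that the rescaled $w$ is within $O(d^{-2+\eta})$ of its single-hole value
at the new parameters. The estimates (\ref{eq:singleest}) now prove (c).

For (d), take $v_a=\Omega e_3\times c_a+\Gamma c_a$ with
$\Gamma=\hat\Gamma\sqrt{m/d^3}$. By uniqueness, the solution is invariant under
rotation by $\pi$ about $e_3$ and under reflection in the orbital plane. So the
total momentum vanishes and the two holes have the same $w_0$. By
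Eq.~(\ref{eq:X}), the normal component of $\beta+\Omega e_3\times x+\Gamma x$
equals $\alpha$ exactly when $w_0+\Gamma=0$. The estimates above give
\begin{equation}
 d\,(\MK-E)=m_1m_2(\hat\Omega^2+\hat\Gamma^2-1)+o(1),\qquad
 \sqrt{d^3/m}\;(w_0+\Gamma)=\hat\Gamma+o(1).
\end{equation}
The degree argument gives a common zero near $(\hat\Omega,\hat\Gamma)=(1,0)$.
There $\Gamma=-w_0=O(d^{-2+\eta})$, and the proof is complete.

\section{Discussion}
\label{sec:disc}

The analysis identifies two obstacles that remain after the known one-parameter
degeneracy of the lapse condition is removed. There are three more null modes,
in the dipole. Also, the second-order terms in the condition cancel, leaving a
first-order operator whose eigenvalues are proportional to the horizon lapse
when that lapse is small. Either could account for the failures reported in
Refs.~\cite{CP04,Pfeiffer03}, although I have not tested this numerically.
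Neither prevents the condition from determining all higher multipoles of the
lapse.

The lapse condition also bears on the criterion $E=\MK$. For a single spinning
hole at rest we have $\bw=0$ and $[X,y]=0$. Equation~(\ref{eq:virial}) then
gives $E=\MK$ exactly, even though the data are conformally flat. An isolated
spinning hole therefore adds no constant offset to $\MK-E$. This is why
Theorem~\ref{th:binary}(b) holds with fixed spins at arbitrarily large
separation.

The results have several limits. The set ${\cal E}$ is discrete, but I have not
located it or excluded its accumulation at $h=0$. The limits (\ref{eq:spec}) and
(\ref{eq:smallh}) have the same sign, which suggests that $\lambda_\ell$ never
vanishes for $\ell\ge2$, but this is not proved. The binaries are widely
separated and slowly spinning, and I have not shown that the excised spheres are
outermost. For unequal masses I have not shown that $w_0$ can be made to vanish.
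For corotating and irrotational holes the theorem gives only
$w_0/\Omega=O(d^{-1/2+\eta})$. Finally, it remains to be seen whether the
stationarity of the ingoing expansion reduces the spurious radiation in an
evolution, and whether the analysis extends to conformal metrics that are not
flat.

\end{document}
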